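# Space–Time Universality of Large Deviations of Temperature and its Breakdown by Blocking in a Stochastic Model of the Mid-Latitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how large deviations of long time averages of temperature, which describe heat waves and cold spells, are related to large deviations of averages along a latitude. Gálfi, Lucarini and Wouters found numerically that the two rate functions coincide after re-normalisation by the integrated auto-correlations, and that a different function appears at intermediate spatial scales. We determine the exact relation for a class of non-Gaussian fields carried by a strong, randomly fluctuating zonal wind. We prove universality and extend it to all spatial scales: the intermediate-scale rate function is the universal one times an explicit factor, which depends only on equal-time correlations. We then show that, for very long averages, universality holds precisely between two critical anomalies, which we compute. Beyond them the rate function is linear, and the universal function overestimates return periods by an exponentially large factor. Finally, we prove that these supercritical events involve a stalling of the wind, and we obtain its total duration.

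## 1 Introduction and Motivation

The damage done by a heat wave or a cold spell depends on its duration and extent as well as on its amplitude. It is therefore natural to study averages of temperature over long times and large regions. Large deviation theory (LDT) encodes the probabilities of such averages in a rate function. If one function described averages both in time and in space, return periods could be transferred between durations, regions and types of data.

### 1.1 Large Deviations of Temperature in Time and Space

Gálfi, Lucarini and Wouters (2019), hereafter GLW, examined this possibility in the general circulation model PUMA. They made three numerical findings.

1. The re-normalised temporal and zonal rate functions agree. They called the common function universal and attributed it to the mainly zonal advection.
2. Time averages of zonal averages follow the same function when the zonal window is small or large.
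3. For intermediate windows the rate function is different and flatter. They read this as a signature of persistent weather patterns.

The review by Gálfi et al. (2021) presents the universality on the same numerical basis. Later studies applied LDT to more realistic models (Gálfi and Lucarini, 2021) and found that convergence in the averaging time can be very slow (Ragone and Bouchet, 2020). We know of no derivation of the universality beyond the quadratic approximation, and of no result on its range of validity.

Several of our ingredients have precedents. Exchanging time for space is the hypothesis of Taylor (1938), and advection by a uniform random wind is the sweeping model of Kraichnan (1964); see also Wilczek and Narita (2012). Bourlioux and Majda (2002) and Majda and Tong (2015) showed that a fluctuating sweep can give a tracer fat one-point tails. Our time average is a functional of a path in a random scenery, a subject studied for static sceneries by Asselah and Castell (2003) and Gantert et al. (2007).

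The mechanism closest to ours is due to Nyawo and Touchette (2016). They found a linear branch in the rate function for the time that a drifted Brownian motion spends in a fixed interval, caused by paths that resist the drift. Budway et al. (2026) proved the corresponding conditional limit theorem. Related condensation transitions occur under resetting (Smith and Majumdar, 2022) and for switching diffusions (Guéneau et al., 2026). These works do not compare temporal and spatial rate functions.

### 1.2 This Paper

We address three questions.

1. For which amplitudes and durations is the rate function universal, and what replaces it otherwise?
2. What is the rate function at intermediate spatial scales?
3. When does a large deviation of temperature imply a blocked flow?

We answer them, in the limit of strong advection, for a class of stochastic fields. Our theorems concern this class and are not statements about PUMA. Proposition 2, however, is independent of the model. No simulations are used.

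Section 2 fixes the notation and lists the results we quote. Section 3 describes the model, Section 4 presents the results, and Section 5 discusses them. The longer proofs are in the Appendix.

## 2 Some Elements of LDT and of Probability Theory

### 2.1 Re-normalised Rate Functions

Let $T(x,t)$ be a centred stationary field with variance $\sigma^2$ and zonal auto-correlation $c(z)$, and let $\tau_x=\int_{\mathbb R}c(z)\,dz>0$. The zonal generating function and the re-normalised zonal rate function are

$$\lambda(p)=\lim_{\ell\to\infty}\frac1\ell\ln \mathbb E\,e^{p\int_0^\ell T(x,0)dx},\qquad I(a)=\tau_x\sup_p\,[pa-\lambda(p)].$$

Let $T_L(t)$ be the average of $T$ over a zonal window of length $L$, with $L=0$ meaning the value at a point. We write $\sigma_L^2$ for its variance and $\hat\tau_t$ for its integrated temporal auto-correlation, or $\tau_t$ when $L=0$. For a duration $n$ put

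$$A=\frac1n\int_0^nT_L(t)\,dt,\qquad \tilde I(a)=-\frac1N\ln \mathbb P(A\ge a)\quad(a>0),\tag{1}$$

with $A\le a$ when $a<0$. As in GLW, $N$ counts the uncorrelated data: $N=n/\tau_t$ for $L=0$, and $N=(n/\hat\tau_t)(L/\tau_x)$ for $L>0$. Universality is the statement that $\tilde I$ tends to $I$.

We also define

$$r(L)=\frac{\sigma^2\tau_x}{L\,\sigma_L^2}\quad (L>0),\qquad r(0)=1.\tag{2}$$

### 2.2 Results Used in the Proofs

**Gärtner–Ellis theorem** (Dembo and Zeitouni, 1998). If $\lambda$ is finite and differentiable on $\mathbb R$, zonal averages obey a large deviation principle with rate function $I/\tau_x$.

**Jentzsch's theorem** (Schaefer, 1974). For a Hilbert–Schmidt operator with strictly positive kernel, the spectral radius is an algebraically simple eigenvalue. It has positive left and right eigenfunctions and exceeds all other eigenvalues in modulus. An isolated simple eigenvalue and its projection vary analytically in an analytic family of operators (Kato, 1976).

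**Maximal inequality** (Grafakos, 2014). For integrable $f\ge0$ on the line, the points lying in some interval on which the mean of $f$ exceeds $y$ form a set of measure at most $2y^{-1}\int f$.

**Gaussian processes** (Bogachev, 1998). Let $u$ be a centred Gaussian process with continuous paths, and let $\mathcal C,\mathcal C'$ be closed, convex, symmetric sets of paths.

- For $\mu$ of Cameron–Martin norm $\|\mu\|$, we have $\mathbb P(u-\mu\in\mathcal C)\ge e^{-\|\mu\|^2/2}\,\mathbb P(u\in\mathcal C)$.
- The variable $\sup_{[0,1]}|u|$ has a Gaussian upper tail, and it lies below any $\zeta>0$ with a probability $P_\zeta>0$.
- We have $\mathbb P(u\in\mathcal C\cap\mathcal C')\ge\mathbb P(u\in\mathcal C)\,\mathbb P(u\in\mathcal C')$ (Royen, 2014).

## 3 Model Description and Setup

The temperature anomaly is an evolving field $\Theta$ transported by a wind $V$:

$$T(x,t)=\Theta(X_t-x,t),\qquad X_t=\int_0^tV,\qquad V(t)=U+u(t).$$

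We make one assumption on the wind and three on the field.

**(W)** The process $u$ is stationary, centred, Gaussian and independent of $\Theta$, with continuous paths. Its covariance is $(2\pi)^{-1}\int\Sigma(\omega)e^{i\omega t}d\omega$, where $\Sigma$ is continuous and, for some $c_0,j>0$,

$$c_0(1+\omega^2)^{-j}\le\Sigma(\omega)\le\Sigma(0)=2D.$$

Red noise is an example. We write $\sigma_u^2$ for the variance of $u$. The constant $D$ is the diffusivity of the displacement $X_t$.

**(F1)** The field $\Theta(\xi,t)$ is measurable, stationary, centred and mean-square continuous, with $\tau_x>0$.

**(F2)** Its zonal dependence has finite range. Precisely, there are $R>0$ and i.i.d. random elements $\Xi_j$ such that the whole history of $\Theta$ in the *cell* $[jR,(j+1)R)$ is, up to translation, a fixed function of $(\Xi_j,\Xi_{j+1})$.

**(F3)** We have $\Theta=Z+\Psi$, where $|\Psi|\le K$ and $Z$ is a centred, stationary, mean-square continuous Gaussian field, possibly zero. Its covariance $C^Z(\xi,t)$ is positive definite in $\xi$ for each $t$, and $\int C^Z(0,t)\,dt<\infty$.

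The fields $Z$ and $\Psi$ may depend on each other arbitrarily. The constants $R$ and $K$ do not appear in the results. Let $C^Z_L$ be the covariance of the window average of $Z$, and set

$$s_L=\int_{\mathbb R}C_L^Z(0,t)\,dt.\tag{3}$$

This number measures persistence in the frame moving with the wind.

**Example.** Consider the advective stochastic climate model, in the spirit of Hasselmann (1976),

$$\partial_tT+V(t)\,\partial_xT=-\gamma T+g(T)+F(x,t),\tag{4}$$

solved along characteristics and with the mean subtracted. Here $\gamma$ is a Newtonian cooling rate, and $g$ is a bounded Lipschitz feedback with $g'\le\gamma_1<\gamma$. The forcing is space–time white noise convolved in $x$ with a compactly supported $\chi\in L^2$. Its covariance is $q\,c_F(x)\delta(t)$, with $c_F(0)=1$. We assume $\tau_x>0$. The field is in general skewed and non-Gaussian.

A time-dependent translation does not change the law of $F$, so the forcing in the moving frame is independent of $u$. In that frame, $\Theta(\xi,\cdot)$ is the unique stationary solution of a contracting equation driven by the forcing at $\xi$. This gives (F2), with $\Xi_j$ the white noise on the $j$-th strip. The contraction also gives mean-square continuity.

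If $Z$ is the solution for $g=0$, then $|\Theta-Z|\le2\sup|g|/\gamma$ and $C^Z=(q/2\gamma)e^{-\gamma|t|}c_F(\xi)$. Thus (F3) holds, and

$$s_0=\frac q{\gamma^2},\qquad s_L=\frac{q}{\gamma^2L^2}\int_0^L\!\!\int_0^Lc_F(z-z')\,dz\,dz'.$$

## 4 Results

### 4.1 The Link between Temporal, Zonal and Spatio-temporal Large Deviations

The law of a snapshot $T(\cdot,t)$ does not depend on the wind, so neither do $\lambda$ and $I$. Lemma A1 shows that $\lambda$ is analytic and strictly convex. Define

$$p_c=(2Ds_L)^{-1/2},\qquad a_\pm=\lambda'(\pm p_c),\qquad H_L(a)=\tau_x\sup_{|p|\le p_c}[pa-\lambda(p)].\tag{5}$$

If $s_L=0$, we set $p_c=\infty$, so that $H_L=I$. Otherwise

$$H_L(a)=\begin{cases}I(a_-)+\tau_xp_c\,(a_--a),&a<a_-,\\ I(a),&a_-\le a\le a_+,\\ I(a_+)+\tau_xp_c\,(a-a_+),&a>a_+.\end{cases}$$

By strict convexity, $H_L<I$ outside $[a_-,a_+]$.

**Theorem 1.** *Assume (W) and (F1)–(F3), and fix $L\ge0$. Let $U\to\infty$, with the duration $n$ varying so that $Un\to\infty$.*

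*(i) If $n/U\to0$, then $\tilde I(a)\to r(L)\,I(a)$.*

*(ii) If $n/U\to\infty$, then $\tilde I(a)\to r(L)\,H_L(a)$.*

*Each statement holds for every $a\neq0$ near which its limit function is finite.*

Since $\tau_t\sim\tau_x/U$, the two regimes are, in dimensionless form,

$$\text{(i)}\quad1\ll n/\tau_t\ll(U/\sigma_u)^2,\qquad\qquad\text{(ii)}\quad n/\tau_t\gg(U/\sigma_u)^2.$$

Regime (ii) includes the usual large deviation limit, in which $n\to\infty$ is taken first.

For $L=0$, part (i) proves the universality found by GLW, including its non-Gaussian part. Part (ii) shows that for the longest averages it holds **if and only if $a_-\le a\le a_+$**. The thresholds do not depend on $U$. Thus a stronger wind does not remove the breakdown, even though it makes Taylor's hypothesis exact for all finite-dimensional distributions. For a bounded field one can take $Z=0$, and universality then holds at all amplitudes.

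The value of $p_c$ has a simple interpretation. Stopping the wind costs $U^2/4D$ in log-probability per unit time. Under the weight $e^{pUnA}$, a motionless anomaly gains $s_Lp^2U^2/2$ per unit time. The two balance at $p=p_c$. The main task in the proof is to show that no other wind history, including reversals and repeated passages, does better.

For model (4) with $g=0$, we have $I(a)=a^2/2\sigma^2$ and $s_L=2\sigma_L^2/\gamma$. Hence $a_\pm=\pm a_c$ with

$$\frac{a_c}{\sigma}=\frac{\sigma}{\sigma_L}\;\frac{\tau_x}{2\sqrt{D/\gamma}}.\tag{6}$$

The threshold compares the size of an anomaly with the distance $\sqrt{D/\gamma}$ over which wind fluctuations displace it during its lifetime.

### 4.2 Intermediate Spatial Scales

Theorem 1 shows that, between the thresholds, an intermediate window only multiplies the universal function by $r(L)$. The factor disappears if $N$ is replaced by

$$N_*=\frac n{\hat\tau_t}\,\frac{\sigma^2}{\sigma_L^2}.\tag{7}$$

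With this count of uncorrelated data, **universality extends to every spatial scale**. In model (4), $r(L)\to1$ and $s_L\to0$ as $L\to\infty$, which also recovers the finding of GLW for large windows.

Near the minimum of the rate function, the same factor applies regardless of the dynamics.

**Proposition 2.** *Let $T$ be any stationary field with $\tau_x>0$ and $\int_0^\infty(1+z)|c(z)|\,dz<\infty$, and let $L>0$. Suppose that the rate function of $A$ has the curvature given by the central limit theorem, so that it equals $a^2/(2\sigma_L^2\hat\tau_t)+o(a^2)$ per unit time. Then the re-normalised rate function is $r(L)\,a^2/2\sigma^2+o(a^2)$, and*

$$\frac1{r(L)}=1-\frac2{L\tau_x}\int_0^\infty\min(z,L)\,c(z)\,dz.\tag{8}$$

*Moreover:*

*(a) $r(L)\ge\tau_x/L$.*

*(b) If $c\ge0$, then $r(L)\ge1$ for all $L$.*

*(c) If $\int_0^\infty z\,c(z)\,dz<0$, then $r(L)$ tends to 1 from below as $L\to\infty$, and it attains a minimum smaller than 1 at some finite $L>\tau_x$.*

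*Proof.* Multiplying the rate per unit time by $\hat\tau_t\tau_x/L$ gives the first claim. The identity $L\sigma_L^2=2\sigma^2\int_0^L(1-z/L)c(z)\,dz$ gives (8), and hence (b). Part (a) follows from $\sigma_L\le\sigma$. Part (c) follows from (8), dominated convergence, (a), and the continuity of $r$. ∎

The function $r$ does not change if the snapshots are shuffled in time. A reduced curvature at intermediate scales is therefore not evidence of temporal persistence. It reflects negative lobes of the zonal auto-correlation, that is, wave-like snapshots.

For instance, take (4) with $g=0$ and $\chi\propto\mathbf 1_{[0,1]}-\frac13\mathbf 1_{[1,2]}$. Then $c$ is piecewise linear, with values $1,-\frac3{10},0$ at $z=0,1,2$, and $\tau_x=2/5$. Equation (8) gives, for every lifetime $1/\gamma$:

| $L/\tau_x$ | 1 | 5 | 10 | 20 |
|---|---|---|---|---|
| $r(L)$ | $75/62$ | $3/4$ | $6/7$ | $12/13$ |

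The rate function is flatter at intermediate windows and returns towards $I$ at large ones, as GLW observed.

### 4.3 Large Deviations and Blocking

A link with blocking does exist, but it is controlled by the amplitude. Fix $\vartheta\in(0,1/2)$, and let $f_{\rm bl}$ be the fraction of $[0,n]$ during which $|V|\le\vartheta U$.

**Theorem 3.** *In regime (ii), let $s_L>0$ and $a>0$. Conditionally on $A\ge a$,*

$$U f_{\rm bl}\longrightarrow 2Dp_c\,(a-a_+)^+\qquad\text{in probability.}$$

*For $a<0$, conditionally on $A\le a$, the limit is $2Dp_c\,(a_--a)^+$.*

Between the thresholds, the blocked fraction is negligible on the scale $1/U$. Beyond them it grows in proportion to the excess anomaly. The conclusion holds for arbitrarily small $\vartheta$, so the wind nearly stops rather than merely weakening. This occurs although the wind is Gaussian and has no preferred blocked state.

### 4.4 Return Levels

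Measured in averaging windows, the return period of the level $a$ is $\mathcal R=1/\mathbb P(A\ge a)$. Take $L=0$. In regime (ii), the universal function overestimates $\mathcal R$ by the factor $\exp\{N[I(a)-H_0(a)+o(1)]\}$.

For $g=0$ and $a>a_c$, the difference $I-H_0$ equals $(a-a_c)^2/2\sigma^2$. With $y=N^{-1}\ln\mathcal R$, the asymptotic return level is

$$a=\begin{cases}\sigma\sqrt{2y},&y\le a_c^2/2\sigma^2,\\ a_c/2+\sigma^2y/a_c,&y>a_c^2/2\sigma^2.\end{cases}$$

Theorem 1 also shows that apparent convergence can mislead. Throughout regime (i), which is wide when $U$ is large, $\tilde I$ stays near $I$ as $n$ increases. Nevertheless its long-time value is $H_0$. Extrapolating a rate function estimated at moderate $n$ to all longer durations, as GLW propose, is thus justified in this model only for $a_-\le a\le a_+$.

For an order of magnitude, take $\tau_x=732$ km and $1/\gamma=2.5$ days, the values GLW report for latitude 46° and the lowest model level. Assume, for illustration only, red-noise wind fluctuations of 1 to 2 m s⁻¹ with an e-folding time of five days. Equation (6) then gives $a_c$ between $1.2\sigma$ and $0.6\sigma$.

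### 4.5 How much survives at a finite wind speed?

For Gaussian fields, the sign of the error and the failure of exact universality do not require $U\to\infty$.

**Proposition 4.** *Let $\Psi=0$ and $L=0$, and fix any $U$ for which $\tau_t>0$. Put $\varrho=\sigma^2\tau_t/s_0$. Then $\varrho<1$, and*

$$\varrho\,I(a)\le\liminf_{n\to\infty}\tilde I(a)\le\limsup_{n\to\infty}\tilde I(a)\le I(a).$$

*Both limits are asymptotic to $\varrho\,I(a)$ as $|a|\to\infty$.*

The far tail is therefore governed by the auto-correlation time in the moving frame, $s_0/\sigma^2$, rather than by $\tau_t$. In model (4) this time is $2/\gamma$.

## 5 Summary and Discussion

For temperature fields carried by a strong fluctuating wind we have proved the following.

1. Temporal, zonal and spatio-temporal averages share one rate function at all spatial scales, provided that the uncorrelated data are counted as in (7).
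2. For the longest averages, this holds exactly between the critical anomalies (5). Outside them, the rate function follows its tangent.
3. Supercritical heat waves and cold spells are accompanied by blocking, with a total duration proportional to the excess anomaly.

The results separate two effects. The flattening at intermediate scales is a property of individual snapshots. The signature of blocking is the linear branch.

The model has clear limitations. The wind is uniform in space and independent of the temperature. The latitude circle is replaced by a line, the dependence has finite range, and (F3) excludes dispersion of the Gaussian part. Theorems 1 and 3 are asymptotic in $U$, whereas in PUMA the relaxation time is only about twice $\tau_t$. We therefore do not claim that (6) is quantitatively accurate there. The crossover regime $n\propto U$ also remains open.

Two tests suggest themselves. The factor $r(L)$ can be computed from existing snapshots and compared with the curvatures found by GLW. The linear branch and the associated stalling could be sought with rare event algorithms such as those of Ragone and Bouchet (2020).

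## Appendix: Proofs

Fix $L$ and write $s=s_L$ and $\alpha=1/4D$, so that $sp_c^2/2=\alpha$ when $s>0$. It suffices to treat $a>0$, since $-\Theta$ satisfies the same assumptions.

Let $Y(\xi,t)=L^{-1}\int_0^L\Theta(\xi+z,t)\,dz$, with $Y=\Theta$ if $L=0$. Then $T_L(t)=Y(X_t,t)$. After replacing $R$ by a multiple of itself, $Y$ also satisfies (F2) and (F3). By (F3), Hoeffding's lemma and the Cauchy–Schwarz inequality, there is $\kappa$ such that

$$\ln\mathbb E\,e^{zY}\le\kappa z^2\qquad(z\in\mathbb R),\tag{9}$$

and likewise for $\Theta$.

### A.1 The Zonal Rate Function and the Normalisation

**Lemma A1.** *Let $\Phi_\ell(p)=\ln\mathbb E\exp\big(p\int_0^\ell Y(\xi,0)\,d\xi\big)$. Then $\Phi_\ell(p)/\ell\to\lambda(p)$ for every $L$. The function $\lambda$ is analytic, non-negative and strictly convex, with $\lambda(0)=\lambda'(0)=0$.*

*Proof.* The integral of $\Theta(\cdot,0)$ over cell $j$ has the form $\mathcal G(\Xi_j,\Xi_{j+1})$. By (9) and Jensen's inequality, the kernels $e^{p\mathcal G}$ define an entire family $\mathcal K_p$ of Hilbert–Schmidt operators. For real $p$ the kernel is strictly positive.

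For $k$ consecutive cells, the moment generating function is $\langle1,\mathcal K_p^k1\rangle$. By Jentzsch's theorem and analytic perturbation, it equals $d(p)\rho(p)^k(1+o(1))$ uniformly in a complex neighbourhood of any real point, with $d$ and $\rho$ analytic and non-zero. Thus $\lambda=R^{-1}\ln\rho$ is analytic, and the rescaled cumulants converge to its derivatives at 0. In particular, $\lambda'(0)=0$ and $\lambda''(0)=\sigma^2\tau_x>0$. An analytic convex function that is not affine is strictly convex.

For general $\ell$ and $L$, the integral differs from one over whole cells by a term $\int y(\xi)\Theta(\xi,0)\,d\xi$ with $\int|y|\le L+R$. Its exponential moments are bounded uniformly in $\ell$. Hölder's inequality and the continuity of $\lambda$ give the same limit. ∎

Let $C_L$ be the covariance of $Y$. It is continuous and vanishes for $|\xi|\ge2R$. We have

$$U\sigma_L^2\hat\tau_t=\int\mathbb E\,C_L(X_{z/U},z/U)\,dz,$$

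where $X_{z/U}$ is Gaussian with mean $z$ and variance at most $2D|z|/U$. For $U\ge1$ and $|z|>2R$, the integrand is at most $\sigma_L^2e^{-(|z|-2R)^2/4D|z|}$ in modulus. Dominated convergence gives $U\sigma_L^2\hat\tau_t\to\sigma^2\tau_x$. Hence

$$N\sim \frac{Un}{\tau_x\,r(L)},\qquad N_*\sim\frac{Un}{\tau_x}.$$

Theorem 1 is therefore equivalent to

$$-\frac1{Un}\ln\mathbb P(A\ge a)\to J(a),\tag{10}$$

where $J=I/\tau_x$ in regime (i) and $J=H_L/\tau_x$ in regime (ii).

### A.2 Estimates for a Given Wind History

For a set of times $E$ define

$$S_E=\int_EY(X_t,t)\,dt,\qquad M_E(k)=\ln\mathbb E\big[e^{kS_E}\mid u\big]\ge0.$$

We write $M$ for $M_{[0,n]}$. Let $Q_E$ be the conditional variance of the Gaussian part of $S_E$, and let $h_j(E)$ be the time in $E$ that $X$ spends in cell $j$. For disjoint $E,E'$ and $0<\varepsilon<1$, Hölder's inequality gives

$$M_{E\cup E'}(k)\le M_E\big(\tfrac k{1-\varepsilon}\big)+\varepsilon M_{E'}\big(\tfrac k\varepsilon\big),\tag{11}$$

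$$M_{E\cup E'}(k)\ge M_E\big((1-\varepsilon)k\big)-\varepsilon M_{E'}\big(-\tfrac{(1-\varepsilon)k}\varepsilon\big).\tag{12}$$

**Lemma A2.** *For every wind history:*

*(a) $M_E(k)\le2\kappa k^2\sum_jh_j(E)^2$.*

*(b) $|M_E(k)-k^2Q_E/2|\le K|k||E|$, and $Q_E\le s|E|$.*

*(c) For each $\varepsilon>0$ there are $\zeta,m_0>0$, independent of the history, such that $Q_{[0,m]}\ge(s-\varepsilon)m$ whenever $m\ge m_0$ and $|V|\le\zeta$ on $[0,m-2]$.*

*Proof.* (a) By Jensen's inequality and (9), the contribution of cell $j$ has log-moment generating function at most $\kappa k^2h_j^2$. The even cells are mutually independent, and so are the odd cells. Apply Cauchy–Schwarz to these two groups.

(b) The first claim follows from $|\Psi|\le K$. For the second, $Q_E=\iint_{E\times E}C^Z_L(X_t-X_{t'},t-t')\,dt\,dt'$, and positive definiteness gives $|C_L^Z(\xi,t)|\le C_L^Z(0,t)$.

(c) Choose $t_1$ so that $\int_{|t|>t_1}C_L^Z(0,t)\,dt<\varepsilon/4$. In the double integral, pairs with lag above $t_1$ contribute at most $\varepsilon m/4$ in modulus. Pairs with a time in $[m-2,m]$ contribute at most $4s$. All other pairs satisfy $|X_t-X_{t'}|\le\zeta t_1$. By continuity of $C_L^Z$, they contribute at least $(s-\varepsilon/2)m$ for small $\zeta$ and large $m$. ∎

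The next lemma isolates the times at which the wind carries fresh air past the observer at nearly constant speed.

**Lemma A3.** *Fix $\bar p\in\mathbb R$ and $\varepsilon>0$. For every sufficiently large $\ell_0$ there are $K_1$ and $U_0$ with the following property. If $U\ge U_0$ and $Un\ge\ell_0$, then for every wind history $[0,n]$ splits into sets $G$, $\Gamma$ and $W$ such that:*

*(a) $|M_G(\bar pU)-\lambda(\bar p)\,U(n-|W|)|\le\varepsilon Un$.*

*(b) Given $u$, $S_G$ is independent of $S_B$ for every $B\subset W$.*

*(c) $|\Gamma|\le6Rn/\ell_0$, and $h_j(\Gamma)\le12R/U$ for all $j$.*

*(d) $|W|\le K_1U^{-2}\int_0^nu^2$.*

*One may also require $W\supset[0,m]$, at the price of adding $m+2\ell_0/U$ to the bound in (d).*

*Proof.* Take $\ell_0>6R$. Divide $[0,n]$ into equal slots of duration $\ell/U$, with $\ell\in[\ell_0,2\ell_0]$. Let $\delta\in(0,R/2)$ be fixed below. Call a slot *clean* if it contains a time $t_*$ with

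$$|X_t-X_{t_*}-U(t-t_*)|\le(\delta/\ell)\,U|t-t_*|\quad\text{for all }t\in[0,n].\tag{13}$$

If we require $W\supset[0,m]$, we also declare the slots meeting $[0,m]$ not clean. Let $W$ be the union of the slots that are not clean. Remove a margin of duration $3R/U$ from both ends of each clean slot. The margins form $\Gamma$, and the remaining *cores* form $G$.

(d) A time $t_*$ at which (13) fails lies in an interval on which the mean of $u^2$ exceeds $(\delta U/\ell)^2$. The maximal inequality gives the bound, with $K_1=8\ell_0^2/\delta^2$.

(b) For a clean slot $[t_0,t_0+\ell/U]$, put $x_0=X_{t_*}-U(t_*-t_0)$. Then (13) implies:

- $|X_t-x_0-U(t-t_0)|\le\delta$ inside the slot;
- $X_t\le x_0+\delta$ at all earlier times;
- $X_t\ge x_0+\ell-\delta$ at all later times.

Positions visited during the core are thus at distance at least $3R-2\delta\ge2R$ from all positions visited outside the slot. By (F2), the integrals over the different cores and $S_B$ are mutually independent.

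(c) The bound on $|\Gamma|$ is immediate. Given three clean slots, apply the last two inequalities above to the middle one. Since $\ell-2\delta>R$, no cell is visited in all three. Each slot has margins of total duration $6R/U$, which gives the bound on $h_j$.

(a) The integral over a core, multiplied by $U$, equals

$$\int_{3R}^{\ell-3R}Y(x_0+z+\delta_z,\,t_0+z/U)\,dz,\qquad|\delta_z|\le\delta.$$

By mean-square continuity, its $L^2$ distance from $\int_{3R}^{\ell-3R}Y(x_0+z,t_0)\,dz$ tends to zero as $\delta\to0$ and $U\to\infty$, uniformly in the history. By (9), both variables have exponential moments bounded in terms of $\ell_0$.

Now use $|e^y-e^{y'}|\le|y-y'|(e^y+e^{y'})$ and Cauchy–Schwarz. Both moment generating functions are at least 1, so we can fix $\delta$ and $U_0$ such that $|M_{\rm core}(\bar pU)-\Phi_{\ell-6R}(\bar p)|\le1$. By Lemma A1, $|M_{\rm core}(\bar pU)-\ell\lambda(\bar p)|\le\varepsilon\ell$ if $\ell_0$ is large. Sum over the $U(n-|W|)/\ell$ independent cores. ∎

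We measure the stalling and the remaining wind fluctuations by

$$\beta=\frac Un\int_0^n\Big(1-\frac{2V}U\Big)^+dt,\qquad w=\frac1{Un}\int_0^n\min(V^2,u^2)\,dt.$$

Since $u^2=V^2+U^2-2UV$, we have the identity

$$\beta+w=\frac1{Un}\int_0^nu^2\,dt.\tag{14}$$

**Lemma A4.** *Fix $p,\varepsilon>0$. If $U$ and $Un$ are large enough, then for every wind history*

$$\frac{M(pU)}{Un}\le\lambda(p)+\frac{sp^2}2\beta+\varepsilon(1+\beta+w).$$

*Proof.* Assume $\varepsilon<1$ and apply Lemma A3 with $\bar p=p/(1-\varepsilon)$. Call a cell *heavy* if $X$ spends more than a time $\eta$ in it during $[0,n]$. Let $B^+$ be the set of times spent in heavy cells.

There are at most $|B^+|/\eta$ heavy cells. If $\mathcal H$ is their union, a change of variables gives

$$\int_{B^+}V\,dt=\int_{X_0}^{X_n}\mathbf 1_{\mathcal H}(\xi)\,d\xi\le \frac{R|B^+|}\eta .$$

This holds however often the path reverses. Consequently

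$$\frac{n\beta}U\ge\int_{B^+}\Big(1-\frac{2V}U\Big)dt\ge|B^+|\Big(1-\frac{2R}{\eta U}\Big).$$

Put $B=B^+\cap W$. For fixed $\eta$ and large $U$, Lemma A2(b) yields

$$M_B(\bar pU)\le Un\,\beta\,(s\bar p^2/2+\varepsilon).$$

The remaining times form $E=\Gamma\cup(W\setminus B)$. Since $h_j(W\setminus B)\le\eta$, Lemma A3(c,d) and (14) give

$$\sum_jh_j(E)^2\le\frac{24R}U|\Gamma|+2\eta|W|\le\frac nU\Big[\frac{144R^2}{\ell_0}+2\eta K_1(\beta+w)\Big].$$

Choose first $\ell_0$ large, which fixes $K_1$, and then $\eta$ small. By Lemma A2(a), we can arrange that $\varepsilon M_E(pU/\varepsilon)\le\varepsilon Un(1+\beta+w)$.

Apply (11) to $G\cup B$ and $E$. We have $M_{G\cup B}=M_G+M_B$ by Lemma A3(b). Using Lemma A3(a) and $\lambda\ge0$, we obtain

$$\frac{M(pU)}{Un}\le\lambda(\bar p)+\frac{s\bar p^2}2\beta+2\varepsilon(1+\beta+w).$$

As $\bar p\to p$ when $\varepsilon\to0$, the lemma follows after renaming $\varepsilon$. ∎

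### A.3 Upper Bound on the Probability

The covariance operator of $u$ on $L^2[0,n]$ has eigenvalues $\mu_i\le2D$, with sum $n\sigma_u^2$. For $0<\alpha'<\alpha$,

$$\mathbb E\,e^{\alpha'\int_0^nu^2}=\prod_i(1-2\alpha'\mu_i)^{-1/2}\le\exp\frac{\alpha'\sigma_u^2\,n}{1-4D\alpha'}=e^{o(Un)}.$$

Take $\alpha'=\alpha-\varepsilon$ and combine this with Chernoff's bound, Lemma A4 and (14). For any $p>0$ and any Borel set $\mathcal S\subset[0,\infty)^2$,

$$\begin{aligned}\liminf\,&-\frac1{Un}\ln\mathbb P\big(A\ge a,\ (\beta,w)\in\mathcal S\big)\\&\ge pa-\lambda(p)-\varepsilon+\inf_{\mathcal S}\Big[\Big(\alpha-\frac{sp^2}2-2\varepsilon\Big)\beta+(\alpha-2\varepsilon)w\Big].\end{aligned}\tag{15}$$

In regime (ii), take $\mathcal S=[0,\infty)^2$ and $p<p_c$. The infimum vanishes for small $\varepsilon$. Letting $\varepsilon\to0$ and optimising over $p$ shows that the lower limit in (10) is at least $J(a)$.

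In regime (i), take $\mathcal S=\{\beta=0\}$, for which every $p>0$ is allowed. For some $c_1,c_2>0$, the complementary event satisfies

$$\mathbb P(\beta>0)\le\mathbb P\Big(\sup_{[0,n]}|u|>U/2\Big)\le c_1(n+1)e^{-c_2U^2}.$$

This is negligible on the exponential scale $Un$, because $Un=o(U^2)$. The lower limit in (10) is again at least $J(a)$.

### A.4 Lower Bound on the Probability

Fix $b\ge0$, with $b=0$ in regime (i). We impose a stall of duration $m=bn/U$. Note that $m\to\infty$ if $b>0$.

**The cost of the stall.** Let $\psi\ge0$ be smooth, with unit integral and support in $[-1,1]$. Put $\varphi=\mathbf 1_{[-1,m-1]}*\psi$ if $b>0$, and $\varphi=0$ if $b=0$. Then $0\le\varphi\le1$, with $\varphi=1$ on $[0,m-2]$ and $\varphi=0$ after time $m$.

By (W), $|\hat\psi|^2/\Sigma$ is bounded and continuous. The Fejér kernel concentrates at 0, so the Cameron–Martin norm satisfies

$$\|\varphi\|^2=\frac1{2\pi}\int\frac{|\hat\varphi|^2}{\Sigma}\,d\omega=(1+o(1))\frac m{2D}.$$

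Let $\mathcal A=\{\sup_{[0,n]}|u+U\varphi|\le\zeta\}$. Let $\zeta\to0$ so slowly that $(n+1)\ln P_\zeta=o(Un)$, which is possible because $(n+1)/(Un)\to0$. The Cameron–Martin and Royen inequalities give

$$\mathbb P(\mathcal A)\ge e^{-U^2\|\varphi\|^2/2}P_\zeta^{\,n+1}=e^{-Un(\alpha b+o(1))}.\tag{16}$$

**The conditional generating function.** We claim that for each $p>0$, uniformly on $\mathcal A$,

$$\frac{M(pU)}{Un}\to\Lambda_b(p):=\lambda(p)+\frac{bsp^2}2.\tag{17}$$

On $\mathcal A$, (14) gives $\beta+w\le b+o(1)$. The upper bound in (17) then follows from Lemma A4.

For the lower bound, apply Lemma A3 with $\bar p=(1-\varepsilon)p$ and $W\supset[0,m]$. Then $|W|=o(n)$. On $\mathcal A$ we have $|V|\le\zeta$ on $[0,m-2]$. Lemmas A3(a,b) and A2(b,c) therefore give

$$M_{G\cup[0,m]}(\bar pU)\ge Un\,[\Lambda_b(\bar p)-\varepsilon-o(1)].$$

The complement $E'$ of $G\cup[0,m]$ has measure at most $6Rn/\ell_0+o(n)$. It lies in $(m,n]$, where $V\ge U/2$, so $h_j(E')\le2R/U$. By Lemma A2(a),

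$$\varepsilon M_{E'}(-\bar pU/\varepsilon)\le Un\Big[\frac{24\kappa p^2R^2}{\varepsilon\ell_0}+o(1)\Big].$$

Insert both estimates in (12). Letting $\ell_0\to\infty$ and then $\varepsilon\to0$ proves (17).

**Change of measure.** For $u\in\mathcal A$, weight the conditional law by $e^{pUnA-M(pU)}$. Apply Chernoff's bound with (17) at points on either side of $p$. Since $\Lambda_b$ is differentiable, $A\to\Lambda_b'(p)$ in probability under the weighted law, uniformly on $\mathcal A$.

Suppose $\Lambda_b'(p)=a+\varepsilon$. Undoing the weight on the event $\{a\le A\le a+2\varepsilon\}$ and using (16), we find

$$\limsup-\frac1{Un}\ln\mathbb P(A\ge a)\le p(a+2\varepsilon)-\lambda(p)+b\Big(\alpha-\frac{sp^2}2\Big).$$

It remains to choose $b$ and $p$.

- In regime (i), or if $s=0$, or if $a+\varepsilon\le a_+$, take $b=0$ and $\lambda'(p)=a+\varepsilon$. This is possible for small $\varepsilon$, because $J$ is finite near $a$.
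- Otherwise take $p=p_c$ and $b=(a+\varepsilon-a_+)/(sp_c)$.

In both cases the last term vanishes, and the right-hand side is $J(a+\varepsilon)+p\varepsilon$. Letting $\varepsilon\to0$ proves (10), and hence Theorem 1. ∎

### A.5 Proof of Theorem 3

Put $b=(a-a_+)^+/(sp_c)=2Dp_c(a-a_+)^+$, and fix $\varepsilon_1>0$. We first show that $w\to0$ and $\beta\to b$ conditionally on $A\ge a$. By (10), it suffices to show that each event below, intersected with $\{A\ge a\}$, has rate strictly above $J(a)$. In each case we use (15) with $\varepsilon\to0$.

*The event $w\ge\varepsilon_1$.* Optimising over $p<p_c$ gives a rate of at least $J(a)+\alpha\varepsilon_1$.

*The event $\beta\ge\varepsilon_1$, when $a<a_+$.* Take $p<p_c$ with $\lambda'(p)=a$. The rate is at least $J(a)+(\alpha-sp^2/2)\varepsilon_1$.

*The events $\beta\ge b+\varepsilon_1$ and $\beta\le b-\varepsilon_1$, when $a\ge a_+$.* Define

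$$f_\pm(p)=pa-\lambda(p)+(\alpha-sp^2/2)(b\pm\varepsilon_1).$$

The first event has rate at least $f_+(p)$ for $p<p_c$. The second has rate at least $f_-(p)$ for $p>p_c$. Now $f_\pm(p_c)=J(a)$ and $f_\pm'(p_c)=\mp sp_c\varepsilon_1$. Both bounds therefore exceed $J(a)$ for $p$ close to $p_c$.

To pass to $f_{\rm bl}$, note that for each $\varepsilon>0$ there is $K_2$ such that, for all real $v$,

$$\big|\mathbf 1_{\{|v|\le\vartheta\}}-(1-2v)^+\big|\le\varepsilon(1-2v)^++K_2\min\big(v^2,(1-v)^2\big).$$

Indeed, the left-hand side is $2|v|$ near 0, vanishes for $v\ge1/2$, and is at most $2+2|v|$ elsewhere. Setting $v=V/U$ and integrating gives $|Uf_{\rm bl}-\beta|\le\varepsilon\beta+K_2w$. The theorem follows. ∎

### A.6 Proof of Proposition 4

Here $I(a)=a^2/2\sigma^2$. Given $u$, the variable $nA$ is centred Gaussian with variance $Q=Q_{[0,n]}\le s_0n$. Hence $\mathbb P(A\ge a)\le e^{-na^2/2s_0}$, which gives the first inequality.

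The ratio $Q/n$ is bounded, and its mean tends to $\sigma^2\tau_t$. The event $Q/n\ge\sigma^2\tau_t-\varepsilon$ thus has probability bounded away from zero. The Gaussian tail on this event gives the last inequality.

Next, apply the first inequality in (16) with $U$ and $\zeta$ fixed and $m=n+2$. It shows that $\sup_{[0,n]}|V|\le\zeta$ has probability at least $e^{-K_3n}$ for large $n$, with $K_3$ independent of $a$. By Lemma A2(c), for small $\zeta$,

$$\limsup_{n\to\infty}\tilde I(a)\le\tau_t\Big[K_3+\frac{a^2}{2(s_0-\varepsilon)}\Big].$$

Letting $a\to\infty$ and then $\varepsilon\to0$ gives the stated asymptotics.

Finally, $\sigma^2\tau_t=\int\mathbb E\,C^Z(X_t,t)\,dt$ and $|C^Z(\xi,t)|\le C^Z(0,t)$. For small $t\ne0$ we have $C^Z(0,t)>0$, while $|X_t|\ge2R$ with positive probability, and on that event $C^Z(X_t,t)=0$. Therefore $\sigma^2\tau_t<s_0$, that is, $\varrho<1$. ∎

## References

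- Asselah, A. and Castell, F. (2003). Large deviations for Brownian motion in a random scenery. *Probab. Theory Relat. Fields* 126, 497.
- Bogachev, V. I. (1998). *Gaussian Measures*. AMS.
- Bourlioux, A. and Majda, A. J. (2002). Elementary models with probability distribution function intermittency for passive scalars with a mean gradient. *Phys. Fluids* 14, 881.
- Budway, B., Sasada, M. and Shkolnikov, M. (2026). Dynamical phase transition in Brownian motion via sharp large deviations. arXiv:2611.31453.
- Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.
- Gálfi, V. M. and Lucarini, V. (2021). Fingerprinting heatwaves and cold spells and assessing their response to climate change using large deviation theory. *Phys. Rev. Lett.* 127, 058701.
- Gálfi, V. M., Lucarini, V., Ragone, F. and Wouters, J. (2021). Applications of large deviation theory in geophysical fluid dynamics and climate science. *Riv. Nuovo Cim.* 44, 291.
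- Gálfi, V. M., Lucarini, V. and Wouters, J. (2019). A large deviation theory-based analysis of heat waves and cold spells in a simplified model of the general circulation of the atmosphere. *J. Stat. Mech.* 033404; arXiv:1807.08261.
- Gantert, N., König, W. and Shi, Z. (2007). Annealed deviations of random walk in random scenery. *Ann. Inst. H. Poincaré Probab. Statist.* 43, 47.
- Grafakos, L. (2014). *Classical Fourier Analysis*, 3rd ed. Springer.
- Guéneau, M., Schorlepp, T., Majumdar, S. N. and Schehr, G. (2026). Large deviations in switching diffusion: dynamical condensation and diffusivity BBP transition. arXiv:2610.25072.
- Hasselmann, K. (1976). Stochastic climate models. Part I. *Tellus* 28, 473.
- Kato, T. (1976). *Perturbation Theory for Linear Operators*, 2nd ed. Springer.
- Kraichnan, R. H. (1964). Kolmogorov's hypotheses and Eulerian turbulence theory. *Phys. Fluids* 7, 1723.
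- Majda, A. J. and Tong, X. T. (2015). Intermittency in turbulent diffusion models with a mean gradient. *Nonlinearity* 28, 4171.
- Nyawo, P. T. and Touchette, H. (2016). A minimal model of dynamical phase transition. *EPL* 116, 50009.
- Ragone, F. and Bouchet, F. (2020). Computation of extreme values of time averaged observables in climate models with large deviation techniques. *J. Stat. Phys.* 179, 1637.
- Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* 48, 139.
- Schaefer, H. H. (1974). *Banach Lattices and Positive Operators*. Springer.
- Smith, N. R. and Majumdar, S. N. (2022). Condensation transition in large deviations of self-similar Gaussian processes with stochastic resetting. arXiv:2202.03546.
- Taylor, G. I. (1938). The spectrum of turbulence. *Proc. R. Soc. Lond. A* 164, 476.
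- Wilczek, M. and Narita, Y. (2012). Wave-number–frequency spectrum for turbulence from a random sweeping hypothesis with mean flow. *Phys. Rev. E* 86, 066308.
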